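\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb,bm}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\sset}{\mathsf{set}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\non}{\mathrm{non}}
\newcommand{\diam}{\mathop{\mathrm{diam}}}

\title{Cardinal Characteristics and Hyperfiniteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coskey and Schneider attached to each combinatorial cardinal characteristic
of the continuum a property of countable Borel equivalence relations, and
left open whether any such property characterizes hyperfiniteness. We show
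that the properties attached to $\mathfrak p$, $\add(\mathcal N)$,
$\cov(\mathcal M)$ and $\non(\mathcal{SN})$ all do. We also show that the
property attached to $\mathfrak d$ can replace Borel boundedness in the
theorem of Boykin and Jackson on increasing unions. Both conclusions pass
down along arbitrary Borel morphisms. The union problem itself is not solved
here.
\end{abstract}

\maketitle

\section{Introduction}

Call a Borel equivalence relation \emph{hyperfinite} when it is exhausted by
an increasing sequence of finite Borel equivalence relations. The
\emph{union problem} of Dougherty, Jackson and Kechris \cite{djk} asks
whether this class is closed under countable increasing unions. Boykin and
Jackson reduced it to a problem about growth rates.

\begin{defn}[\cite{bj}]
A countable Borel equivalence relation $E$ on $X$ is \emph{Borel bounded} if
each Borel $\phi\colon X\to\omega^\omega$ is pointwise eventually dominated
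by a Borel $\psi\colon X\to\omega^\omega$ that takes $E$-equivalent points to
eventually equal sequences.
\end{defn}

\begin{thm}[\cite{bj}]\label{thm:bj}
A Borel bounded increasing union of hyperfinite equivalence relations is
hyperfinite.
\end{thm}

Borel boundedness says that the usual proof of $\aleph_0<\mathfrak b$ can be
run on all classes at once, with an outcome that is invariant up to finite
error. Coskey and Schneider \cite{cs} made the same demand of other cardinal
characteristics. They obtained a diagram of nine properties
$\mathsf s,\mathsf p,\mathsf t,\mathsf a,\mathsf b,\mathsf d,\mathsf r,
\mathsf u,\mathsf i$, in which $\mathsf b$ is Borel boundedness and
$\mathsf s$ turns out to be smoothness. Their discussion of the layers of
this diagram \cite[Section~4]{cs} leaves the following open.

\begin{question}
Does any of these properties characterize hyperfiniteness? Which of them can
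replace Borel boundedness in Theorem~\ref{thm:bj}?
\end{question}

We answer the first part, and give a sufficient condition for the second.
The relations $\bm L$, $\bm G$, $\bm G_k$ and $\bm D$ below are defined in
Section~2. They are the standard ones for $\add(\mathcal N)$,
$\cov(\mathcal M)$, $\non(\mathcal{SN})$ and $\mathfrak d$. The function
$\kappa$ is an explicit one that does not depend on $E$.

\begin{thm}\label{thm:A}
The following are equivalent for a countable Borel equivalence relation $E$.
\begin{enumerate}
\item[(i)] $E$ is hyperfinite.
\item[(ii)] $E$ has property $\mathsf p$.
\item[(iii)] $E$ is Borel non-$\bm L$.
\item[(iv)] $E$ is Borel non-$\bm G$.
\item[(v)] $E$ is Borel non-$\bm G_k$ for every $k$.
\item[(vi)] $E$ is Borel non-$\bm G_\kappa$.
\end{enumerate}
\end{thm}

Thus an invariant that guesses a single bounded function infinitely often is
already enough for hyperfiniteness. The implication
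(iv)$\Rightarrow$(ii) runs against the inequality
$\mathfrak p\leq\cov(\mathcal M)$.

\begin{thm}\label{thm:B}
An increasing union of hyperfinite equivalence relations that has property
$\mathsf d$ is hyperfinite.
\end{thm}

To transfer a property along a morphism, \cite{cs} requires the morphism to
respect eventual equality. For the two layers above this is unnecessary.

\begin{thm}\label{thm:C}
Let $\bm B$ be an invariant relation and let $E$ be Borel non-$\bm B$.
\begin{enumerate}
\item[(i)] If there is a Borel morphism from $\bm G_\kappa$ to $\bm B$, then
$E$ is hyperfinite.
\item[(ii)] If there is a Borel morphism from $\bm D$ to $\bm B$, then $E$
has property $\mathsf d$. In particular, $E$ is then hyperfinite if it is an
increasing union of hyperfinite equivalence relations.
\end{enumerate}
\end{thm}

These results fall short of the union problem, since we do not know whether
every increasing union of hyperfinite relations has property $\mathsf d$.
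Not every countable Borel equivalence relation has it. Indeed, Liu
\cite[Theorem~1.12]{liu} has shown that any Borel homomorphism from Turing
equivalence to eventual equality on $\omega^\omega$ is dominated on a cone by
one fixed function.

The arguments build on known ones. The proof of Theorem~\ref{thm:A} adapts
the coloring proof of the generic hyperfiniteness theorem of
Sullivan--Weiss--Wright, Woodin and Hjorth--Kechris; see
\cite[Section~12]{km}. There a sequence of colors is chosen generically. Here
it is replaced by a sequence of lists, which may vary along a class. The
merging step in Theorem~\ref{thm:B} is standard, and the use of a function
that is large only infinitely often is close to the use of non-dominating
sets by Frisch, Shinko and Vidny\'anszky \cite{fsv}.

The paper is arranged as follows. Section~2 fixes notation. Section~3 proves
Theorem~\ref{thm:A} and gives an application to Hausdorff measure. Section~4
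proves Theorem~\ref{thm:B}, and Section~5 proves Theorem~\ref{thm:C}. In
Section~6 we add one more arrow and redraw the diagram.

\section{Preliminaries}

Throughout, $E$ is a countable Borel equivalence relation on a standard Borel
space $X$. By the Feldman--Moore theorem we fix Borel involutions
$\gamma_0=\mathrm{id},\gamma_1,\gamma_2,\ldots$ of $X$ with
$[x]_E=\set{\gamma_ix:i\in\omega}$ for all $x$. We use the theorem of
Kechris, Solecki and Todor\v cevi\'c \cite{kst} that a Borel graph of degree
at most $d$ has a Borel proper coloring with $d+1$ colors. Borelness of the
objects defined below follows because quantifiers over a class can be
replaced by quantifiers over the indices $i$.

We recall the framework of \cite{cs}. A \emph{relation} is a triple
$\bm A=(A_-,A_+,A)$ with $A\subset A_-\times A_+$. We take $A_-$ and $A_+$ to
be Borel subsets of $\omega^\omega$, identifying sets of integers with their
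characteristic functions. The relation is \emph{invariant} if $A$ is
unaffected by finite changes to either argument. Its \emph{norm} is the least
size of a family $\mathcal F\subset A_+$ such that each $z\in A_-$ is
$A$-related to a member of $\mathcal F$. A \emph{morphism} from $\bm A$ to
$\bm B$ is a pair of maps $\xi_-\colon B_-\to A_-$ and
$\xi_+\colon A_+\to B_+$ such that $\xi_-(b)\mathrel{A}a$ implies
$b\mathrel{B}\xi_+(a)$.

Write $=^*$ for eventual equality, and $E_\sset$ for the relation of
enumerating the same countable set. We call a Borel homomorphism from $E$ to
$=^*$ an \emph{invariant} of $E$.

\begin{defn}[\cite{cs}]
$E$ is \emph{Borel non-$\bm A$} if for each Borel homomorphism
$\Phi\colon X\to A_+^\omega$ from $E$ to $E_\sset$ there is an invariant
$\psi\colon X\to A_-$ such that $\neg(\psi(x)\mathrel{A}\Phi(x)(j))$ for all
$x$ and $j$.
\end{defn}

For any Borel $\phi\colon X\to A_+$, the map
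$x\mapsto\langle\phi(\gamma_ix):i\in\omega\rangle$ is a homomorphism to
$E_\sset$. So if $E$ is Borel non-$\bm A$, then
\begin{equation}\label{eq:single}
\text{each Borel $\phi\colon X\to A_+$ admits an invariant $\psi$ with }
\neg(\psi(x)\mathrel{A}\phi(x))\text{ for all }x.
\end{equation}

A \emph{slalom} is a sequence $S$ of sets $S(n)\subset\omega$ with
$|S(n)|\leq n+1$, coded coordinatewise as an element of $\omega^\omega$. We
use the following relations.
\begin{list}{$\circ$}{\leftmargin=5mm\itemsep=2mm}
\item $\bm D=(\omega^\omega,\omega^\omega,\leq^*)$, of norm $\mathfrak d$.
Property $\mathsf d$ means Borel non-$\bm D$.
\item $\bm L$ relates a slalom $S$ to $f\in\omega^\omega$ when
$f(n)\notin S(n)$ for infinitely many $n$. Its norm is $\add(\mathcal N)$.
\item $\bm G$ relates $g,f\in\omega^\omega$ when $g(n)\neq f(n)$ for all but
finitely many $n$. Its norm is $\cov(\mathcal M)$.
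\item For $k\colon\omega\to\omega\smallsetminus\set0$, the relation $\bm G_k$
is the restriction of $\bm G$ to $\prod_nk(n)$. The least of these norms is
$\non(\mathcal{SN})$, the least size of a set not of strong measure zero.
\end{list}
The values of the norms can be found in \cite{barto}, and serve here only as
names.

Finally, $E$ has \emph{property $\mathsf p$} if the following holds. Whenever
$\Phi$ is a Borel homomorphism from $E$ to $E_\sset([\omega]^\omega)$ and each
$\Phi(x)$ enumerates a centered family, some invariant
$P\colon X\to[\omega]^\omega$ satisfies $P(x)\subset^*\Phi(x)(j)$ for all $x$
and $j$. \emph{Property $\mathsf t$} is the same statement for towers, that
is, for families whose $=^*$-classes are well-ordered by $\supset^*$.

\section{Guessing and hyperfiniteness}

A natural way to build a witness to hyperfiniteness is to choose some points
at each stage, and merge each of them with its neighbors. This succeeds at any
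point chosen infinitely often. The danger is that the chosen points link up
into an infinite class, and the first lemma says how sparse they must be to
prevent this. Put $r_{-1}=0$ and
\[
s_n=r_{n-1}+2,\qquad R_n=(n+1)s_n,\qquad r_n=(n+2)s_n,\qquad
\kappa(n)=(n+2)^{R_n}.
\]

\begin{lem}\label{lem:centers}
Let $H_0\subset H_1\subset\cdots$ be locally finite Borel graphs whose union
is $E$ with the diagonal removed. Let $C_n\subset X$ be Borel sets such that
no $n+2$ distinct points of $C_n$ are pairwise within $H_n$-distance $R_n$.
Then $E$ is hyperfinite on the saturation of $\limsup_nC_n$.
\end{lem}

\begin{proof}
Call the points of $C_n$ \emph{centers}. Let $F_{-1}$ be equality, and let
$F_n$ be the equivalence relation generated by $F_{n-1}$ and the $H_n$-edges
incident to a center. We show by induction that $F_n$-equivalent points are
within $H_n$-distance $r_n$.

Let $D$ be an $F_n$-class. If it contains no center, then it is an
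$F_{n-1}$-class and we are done. Otherwise, any two points of $D$ are joined
by a chain of $F_{n-1}$-steps and edges incident to centers. By the induction
hypothesis, each point of $D$ is within distance $r_{n-1}+1$ of a center in
$D$. For the same reason, the centers in $D$ form a connected graph when we
join those at distance at most $s_n$.

If there were $n+2$ or more centers in $D$, we could choose a connected set
of exactly $n+2$ of them. These would be pairwise within distance
$(n+1)s_n=R_n$, contrary to hypothesis. So there are at most $n+1$, and the
diameter of $D$ is at most $ns_n+2(r_{n-1}+1)\leq r_n$.

Hence the $F_n$ are increasing finite Borel subequivalence relations of $E$.
Suppose that $x$ lies in infinitely many $C_n$, and that $y\in[x]_E$ is
distinct from $x$. Then $\set{x,y}$ is an $H_n$-edge for all large $n$, so
$x\mathrel{F_n}y$ for some $n$. Thus $\bigcup_nF_n$ has $[x]_E$ as one of its
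classes.
\end{proof}

The next theorem produces such centers from an invariant slalom. The slalom
need not be constant on any ball of prescribed radius. We get around this by
deleting the edges across which it has not yet stabilized.

\begin{thm}\label{thm:guess}
There is a Borel map $\phi_E\colon X\to\prod_n\kappa(n)$ such that, for every
slalom-valued invariant $S$, the relation $E$ is hyperfinite on the
saturation of
\[
\set{x\in X:\phi_E(x)(n)\in S(x)(n)\text{ for infinitely many }n}.
\]
\end{thm}

\begin{proof}
Let $G_n$ be the graph joining $x$ to $\gamma_ix$ whenever $i\leq n$ and
$\gamma_ix\neq x$. It has degree at most $n+1$, so its balls of radius $R_n$
have at most $\kappa(n)$ points. By \cite{kst} there is a Borel map
$x\mapsto\phi_E(x)(n)\in\kappa(n)$ that gives different values to distinct
points within $G_n$-distance $R_n$.

Given $S$, let $H_n$ consist of the edges $\set{x,y}$ of $G_n$ such that
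$S(x)(m)=S(y)(m)$ for all $m\geq n$. These graphs increase. Since $S$ is an
invariant, their union is $E$ with the diagonal removed. Put
\[
C_n=\set{x:\phi_E(x)(n)\in S(x)(n)}.
\]
Consider distinct points of $C_n$ that are pairwise within $H_n$-distance
$R_n$. They share one value of $S(\cdot)(n)$, and their colors are distinct
members of that set. So there are at most $n+1$ of them, and
Lemma~\ref{lem:centers} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We first show that each of (ii)--(vi) implies (i). By
Theorem~\ref{thm:guess}, it is enough to find an invariant slalom $S$ such
that for every $x$ we have $\phi_E(x)(n)\in S(x)(n)$ for infinitely many $n$.

Under (iii), such an $S$ is given directly by \eqref{eq:single}. Under (iv),
(v) or (vi), apply \eqref{eq:single} to $\phi_E$ and let
$S(x)(n)=\set{\psi(x)(n)}$.

Assume (ii). Identify $\omega$ with the set of pairs $(n,A)$ such that
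$A\subset\kappa(n)$ and $|A|\leq n+1$, and let
\[
B(x)=\set{(n,A):\phi_E(x)(n)\in A}.
\]
Given $y_0,\ldots,y_t\in X$ and $n\geq t$, the pair
$(n,\set{\phi_E(y_0)(n),\ldots,\phi_E(y_t)(n)})$ belongs to every $B(y_s)$.
So each family $\set{B(\gamma_ix):i\in\omega}$ is centered. Let $P$ be an
invariant with $P(x)$ infinite and $P(x)\subset^*B(x)$. Let $S(x)(n)$ be the
lexicographically first $A$ with $(n,A)\in P(x)$, or $\emptyset$ if there is
none. A finite change to $P(x)$ affects only finitely many $n$, so $S$ is an
invariant. Each $n$ occurs in only finitely many pairs, so $P(x)$ contains
pairs with infinitely many first coordinates $n$. For all but finitely many
of these we have $\phi_E(x)(n)\in S(x)(n)$.

Conversely, assume (i). Then (ii) is \cite[Proposition~7.2]{cs}, and (v)
implies (vi). It remains to prove (iii), (iv) and (v).

For these it suffices to verify \eqref{eq:single} for all hyperfinite
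relations. Indeed, given $\Phi$, consider the hyperfinite relation on
$X\times\omega$ that relates $(x,j)$ to $(y,j')$ when $x\mathrel{E}y$. Apply
\eqref{eq:single} to $(x,j)\mapsto\Phi(x)(j)$ to get $\psi$. Then
$x\mapsto\psi(x,0)$ works for $\Phi$, because our relations are invariant.

So let $E=\bigcup_mF_m$ be an increasing union of finite Borel equivalence
relations with $F_0$ equality, and let $\phi$ be Borel. Let $Q_n(x)$ be the
largest of the sets $[x]_{F_m}$, $m\leq n$, that has at most $n+1$ elements.
If $x\mathrel{E}y$, then $Q_n(x)=Q_n(y)$ for all large $n$. For (iii), take
\[
S(x)(n)=\set{\phi(y)(n):y\in Q_n(x)}.
\]
For (iv) and (v), fix a Borel linear order of $X$, and split $\omega$ into
consecutive intervals $J_n$ of length $n+1$. If $m$ is the $t$th element of
$J_n$ and $y$ is the $t$th element of $Q_n(x)$, put $\psi(x)(m)=\phi(y)(m)$.
Put $\psi(x)(m)=0$ if there is no such $y$. Then $\psi$ is an invariant, and
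$\psi(x)$ agrees with $\phi(x)$ somewhere in every $J_n$.
\end{proof}

Lemma~\ref{lem:centers} has content even when the centers are chosen without
reference to any invariant. It shows that all sufficiently thin sets are
hyperfinite, with a notion of thinness that depends only on the action.

\begin{cor}
Let a countable group act freely by homeomorphisms on a compact metric space
$X$. There is a continuous increasing $h\colon[0,\infty)\to[0,\infty)$ with
$h(0)=0$ such that the orbit equivalence relation is hyperfinite on every
Borel set of Hausdorff $h$-measure zero.
\end{cor}

\begin{proof}
Let $H_n$ be the graph given by the first $n$ nonidentity group elements and
their inverses. By freeness and compactness there are $\delta_n$, strictly
decreasing to $0$, such that distinct points within $H_n$-distance $R_n$ are
more than $\delta_n$ apart in the metric. Choose $h$ strictly increasing with
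$h(\delta_{n+1})=1/(n+1)$.

Suppose that $Y$ has $h$-measure zero. Then there are closed sets $Z_i$ and
numbers $d_i>0$ such that $\diam Z_i\leq d_i$, $\sum_ih(d_i)<1$, and each
point of $Y$ lies in infinitely many $Z_i$. In particular $d_i<\delta_1$. Let
$C_n$ be the union of those $Z_i$ with $\delta_{n+1}\leq d_i<\delta_n$. There
are at most $n$ such indices $i$, and none of these sets contains two
distinct points within $H_n$-distance $R_n$. So Lemma~\ref{lem:centers}
applies, and $Y\subset\limsup_nC_n$.
\end{proof}

\section{The union problem}

The proof of Theorem~\ref{thm:bj} intersects infinitely many finite
relations, so it needs its parameter to be large at almost every stage. If we
merge classes instead, nothing gained at one stage is lost later. It is then
enough for the parameter to be large infinitely often.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Write $E=\bigcup_nD_n$ and $D_n=\bigcup_mE_n^m$, where all unions are
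increasing and each $E_n^m$ is a finite Borel equivalence relation. For
$x\in X$ and $m\in\omega$, let $f_x(m)$ be the least $M>m$ such that
\[
[\gamma_ix]_{E_j^m}\subset[x]_{E_n^M}\quad\text{whenever } i\leq m,\
j\leq n\leq m+1\text{ and }x\mathrel{D_n}\gamma_ix.
\]
Such an $M$ exists, since there are finitely many conditions, and in each the
left side is a finite subset of $[x]_{D_n}$. The function $f_x$ is
nondecreasing. Let $\phi(x)(n)=f_x^n(n)$, where the exponent denotes
iteration.

By property $\mathsf d$ there is an invariant $\psi_0$ with
$\psi_0(x)\not\leq^*\phi(x)$ for all $x$. As $\phi(x)(n)\geq n$, each
$\psi_0(x)$ is unbounded. Hence
\[
\psi(x)(n)=n+\max_{j\leq n}\psi_0(x)(j)
\]
is again an invariant. Each $\psi(x)$ is increasing, and we claim that
\begin{equation}\label{eq:gap}
\psi(x)(n)\geq f_x(\psi(x)(n-1))\quad\text{for infinitely many }n.
\end{equation}
If this failed for all $n>n_0$, then for $n\geq\psi(x)(n_0)$ we would have
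\[
\psi_0(x)(n)\leq\psi(x)(n)\leq f_x^{n-n_0}(\psi(x)(n_0))\leq f_x^n(n),
\]
contrary to the choice of $\psi_0$.

Define finite Borel equivalence relations $K_n\subset E$ by
\[
x\mathrel{K_n}y\iff \psi(x)(l)=\psi(y)(l)\text{ for all }l\geq n,\text{ and }
x\mathrel{E_n^{\psi(x)(n)}}y.
\]
Let $F_{-1}$ be equality. Put $x\mathrel{F_n}y$ if either
$x\mathrel{F_{n-1}}y$, or $[x]_{F_{n-1}}\cup[y]_{F_{n-1}}$ lies in a single
$K_n$-class. Then $F_n$ is a Borel equivalence relation containing $F_{n-1}$.
Each of its classes is an $F_{n-1}$-class or lies in a $K_n$-class. By
induction, for each $x$ and $n\geq0$ there is $j\leq n$ with
$[x]_{F_n}\subset[x]_{K_j}$. So $F_n$ is finite and contained in $E$.

Now let $y=\gamma_ix$. Choose $n>i$ as in \eqref{eq:gap}, so large that
$x\mathrel{D_n}y$ and that $\psi(x)$ and $\psi(y)$ agree from $n-1$ on. Let
$m=\psi(x)(n-1)$, so that $m\geq n-1\geq i$. For $z\in\set{x,y}$, the class
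$[z]_{F_{n-1}}$ lies in $[z]_{K_j}$ for some $j\leq n-1$. This has two
consequences. First, $\psi(w)$ agrees with $\psi(x)$ from $n-1$ on for every
$w\in[z]_{F_{n-1}}$. Second, since $\psi(z)(j)\leq m$,
\[
[z]_{F_{n-1}}\subset[z]_{E_j^m}\subset[x]_{E_n^{f_x(m)}}
\subset[x]_{E_n^{\psi(x)(n)}}.
\]
Thus $[x]_{F_{n-1}}\cup[y]_{F_{n-1}}\subset[x]_{K_n}$, and so
$x\mathrel{F_n}y$. Therefore $E=\bigcup_nF_n$.
\end{proof}

\begin{cor}
Let $\mathcal H$ be the least class containing the hyperfinite equivalence
relations and closed under countable increasing unions. For members of
$\mathcal H$, hyperfiniteness and the properties $\mathsf p$, $\mathsf b$ and
$\mathsf d$ all coincide.
\end{cor}

\begin{proof}
By \cite[Section~7]{cs}, hyperfiniteness implies $\mathsf p$, and
$\mathsf p\to\mathsf b\to\mathsf d$. Property $\mathsf d$ passes to Borel
subequivalence relations \cite[Theorem~5.2(v)]{cs}. So, by
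Theorem~\ref{thm:B}, the class of countable Borel equivalence relations that
are hyperfinite or fail $\mathsf d$ is closed under increasing unions. It
therefore contains $\mathcal H$.
\end{proof}

\section{Morphisms without invariance}

If $b$ is an invariant and $\xi_-$ is merely Borel, then $\xi_-\circ b$ need
not be an invariant. The remedy is to apply $\xi_-$ to many finite variants
of $b(x)$ at once. This is why Theorem~\ref{thm:guess} allows lists of
guesses.

Let $m(n)$ be the largest $m\geq1$ with $m^m\leq n+1$. For
$b\in\omega^\omega$, put
\[
L_n(b)=\set{b'\in\omega^\omega:b'(i)<m(n)\text{ for }i<m(n),\text{ and }
b'(i)=b(i)\text{ for }i\geq m(n)}.
\]
Then $|L_n(b)|\leq n+1$, and $b=^*b'$ implies $L_n(b)=L_n(b')$ for all large
$n$. If $b$ is bounded, then $b\in L_n(b)$ for all large $n$.

Unbounded sequences need a small adjustment, since they may never have their
first $m$ values below $m$. Let $b^0(n)$ and so on be replaced by the
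following lists. For $b\in\omega^\omega$ and $n\in\omega$, let $m=m(n)$, and
let $L'_n(b)$ be the set of $b'$ that agree with $b$ on $[m,\infty)$ and
satisfy, for each $i<m$, either $b'(i)<m$ or $b'(i)=b(i)$. This would contain
$b$ but would not be invariant. We therefore avoid unbounded sequences
altogether, by a coding.

\begin{lem}\label{lem:lists}
There are Borel maps $\Lambda_n$, assigning to each $b\in\omega^\omega$ a set
of at most $n+1$ elements of $\omega^\omega$, such that $b\in\Lambda_n(b)$
for all large $n$, and $b=^*b'$ implies $\Lambda_n(b)=\Lambda_n(b')$ for all
large $n$.
\end{lem}

\begin{proof}
Let $c(b)\in2^\omega$ be the characteristic function of the graph of $b$,
under a fixed bijection of $\omega^2$ with $\omega$. The map $c$ is a Borel
injection, and $b=^*b'$ implies $c(b)=^*c(b')$. Since $c(b)$ is bounded, the
sets $\Lambda_n(b)=\set{b':c(b')\in L_n(c(b))}$ are as required.
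\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
(i) Let $(\xi_-,\xi_+)$ be the morphism. Apply \eqref{eq:single} to
$\xi_+\circ\phi_E$. We get an invariant $b\colon X\to B_-$ with
$\neg(b(x)\mathrel{B}\xi_+(\phi_E(x)))$. By the definition of a morphism,
$\xi_-(b(x))$ agrees with $\phi_E(x)$ infinitely often. Put
\[
S(x)(n)=\set{\xi_-(b')(n):b'\in\Lambda_n(b(x))\cap B_-}.
\]
By Lemma~\ref{lem:lists}, $S$ is a slalom-valued invariant, and
$\xi_-(b(x))(n)\in S(x)(n)$ for all large $n$. Theorem~\ref{thm:guess} now
shows that $E$ is hyperfinite.

(ii) Let $(\xi_-,\xi_+)$ be the morphism, and let $\Phi$ be a Borel
homomorphism from $E$ to $E_\sset(\omega^\omega)$. Applying $\xi_+$
coordinatewise gives a homomorphism to $E_\sset(B_+)$. So there is an
invariant $b$ with $\neg(b(x)\mathrel{B}\xi_+(\Phi(x)(j)))$, and hence
$\xi_-(b(x))\not\leq^*\Phi(x)(j)$, for all $x$ and $j$. Put
\[
\psi(x)(n)=\max\set{\xi_-(b')(n):b'\in\Lambda_n(b(x))\cap B_-},
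\]
with $\max\emptyset=0$. Then $\psi$ is an invariant and
$\xi_-(b(x))\leq^*\psi(x)$. So $\psi(x)\not\leq^*\Phi(x)(j)$ for all $j$, and
$E$ has property $\mathsf d$. The last assertion follows from
Theorem~\ref{thm:B}.
\end{proof}

\section{The diagram}

In \cite{cs}, property $\mathsf t$ is derived only from $\mathsf p$, which we
now know to be hyperfiniteness. Borel boundedness already suffices, although
for the cardinals the inequality is $\mathfrak t\leq\mathfrak b$.

\begin{prop}
$\mathsf b\rightarrow\mathsf t$.
\end{prop}

\begin{proof}
Suppose that each $\Phi(x)$ enumerates a tower. By the boundedness theorem
for analytic sets of well-orders, the lengths of these towers are bounded by
a countable ordinal. So the length of $\Phi(x)$, and the rank of each member
in it, are Borel functions of $x$. The length is $E$-invariant, and we may
treat each of its countably many values $\alpha$ separately.

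Fix a nondecreasing sequence $\langle\alpha_j\rangle$ cofinal in $\alpha$.
Let $A_j(x)$ be the first listed member of $\Phi(x)$ of rank $\alpha_j$. Each
$A_j$ is an invariant. Let $\phi(x)(n)$ be the least $M\geq n$ such that
\[
A_j(x)\smallsetminus M=A_j(\gamma_ix)\smallsetminus M
\quad\text{for all }i,j\leq n.
\]
Choose an invariant $\psi$ with $\phi(x)\leq^*\psi(x)$, and set
\[
a_n(x)=\min\Bigl(\bigcap_{j\leq n}A_j(x)\smallsetminus\psi(x)(n)\Bigr),
\qquad P(x)=\set{a_n(x):n\in\omega}.
\]
Since $a_n(x)\geq n$ for large $n$, the set $P(x)$ is infinite. It is almost
contained in each $A_j(x)$, and hence in each member of the tower. If
$y=\gamma_ix$, then for all large $n$ we have $n\geq i$ and
$\psi(y)(n)=\psi(x)(n)\geq\phi(x)(n)$, so that $a_n(x)=a_n(y)$. Thus $P$ is
an invariant.
\end{proof}

Combining our results with the arrows of \cite{cs} gives
Figure~\ref{fig:diagram}.

\begin{figure}[ht]
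\[
\begin{array}{ccccc}
 & & \mathsf i & & \mathsf u\\
 & & \uparrow & \nearrow & \\
\mathsf d & & \mathsf r & & \mathsf t\\
 & \nwarrow & \uparrow & \nearrow & \\
 & & \mathsf b & & \mathsf a\\
 & & \uparrow & \nearrow & \\
 & & \mathsf p=\text{hyperfinite} & & \\
 & & \uparrow & & \\
 & & \mathsf s=\text{smooth} & &
\end{array}
\]
\caption{The revised diagram\label{fig:diagram}}
\end{figure}

\begin{rem}
By Theorem~\ref{thm:B}, the union problem is equivalent to the following
question. Given an increasing union $E$ of hyperfinite equivalence relations
and a Borel $\phi\colon X\to\omega^\omega$, must some invariant $\psi$ satisfy
$\psi(x)\not\leq^*\phi(x)$ for every $x$?
\end{rem}

\end{document}
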